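# Mean-field networks of Integrate-and-Fire neurons: global stability for concave spiking rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long time behavior of mean-field networks of stochastic Integrate-and-Fire neurons with a concave spiking rate and a convex leak. The networks may have several populations, a spatial structure and synaptic delays. In the excitatory case, whatever the coupling strength, one spectral radius decides between extinction and global exponential convergence to a unique active equilibrium. We also prove global convergence for instantaneous dissipative couplings, which include arbitrarily strong all-to-all inhibition. Both results follow from non-perturbative inequalities that bound the fluctuations of the firing rate of a population by those of its input current.

## 1 Introduction

Consider a large network of neurons, each carrying a label $i$ in a set $E$. The label may be a population index or a position, and labels are distributed according to a probability measure $m$. A neuron with label $i$ and potential $x$ spikes at rate $f_i(x)$, and its potential is then reset to zero. Between spikes it loses potential at speed $\ell_i(x)$ and integrates its input current. A spike of a neuron with label $j$ reaches the neurons with label $i$ through a measure $J_{ij}(ds)$, which records both the weight and the delay of the synapses.

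When the weights are inversely proportional to the number of neurons, the network is described by the McKean–Vlasov system
$$X^i_t=X^i_0+\int_0^t\big(a_i(s)-\ell_i(X^i_s)\big)ds-\int_0^t\!\!\int_{\mathbb R_+}X^i_{s-}\mathbf 1_{\{z\le f_i(X^i_{s-})\}}N(ds,dz),\tag{1.1}$$
$$a_i(t)=I_i+\int_E\int_{\mathbb R_+}r_j(t-s)\,J_{ij}(ds)\,m(dj),\qquad r_j(t)=\mathbb Ef_j(X^j_t).\tag{1.2}$$
Here $N$ is a Poisson measure with intensity $ds\,dz$, and $I_i$ is an external current. For one population without delay, this is the equation studied by Cormier [4], with drift $b=I-\ell$; see [8, 9] for its derivation. Jabin, Schmutz and Zhou [13] obtain the spatially extended equation without delay, for bounded coefficients, as the general limit of dense networks. We take (1.1)–(1.2) as our starting point.

The central open question, stressed in [4], is the long time behavior for interactions of arbitrary size. For one population without delay, global convergence is known for weak coupling [6] and when $b\equiv0$ [9]. For linear $f$, Robert and Touboul [18] identify the threshold above which an active equilibrium exists. For $f(x)=\min(kx,f_*)$, Löcherbach and Monmarché [15] prove that this equilibrium is globally attractive when the coupling is well above the threshold. They expect their proof to extend to saturating concave rates, but not to give sharp conditions. For arbitrary coupling, [4] gives a spectral criterion for local stability, which is extended in [5] to a model with plasticity. Some restriction on $f$ is necessary, since multiple active equilibria [4] and Hopf bifurcations [7] can occur.

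Global convergence under strong instantaneous inhibition has recently been proved for two other models: the time-elapsed equation [17] and the diffusive model with a hard threshold [1, 2]. For (1.1)–(1.2) with heterogeneous weights or delays, we know of no result on global convergence to an active state beyond weak coupling.

We answer the question for concave spiking rates. Theorem 2.6 treats every irreducible excitatory network with a continuous kernel, with no condition on the size of the weights, the delays or the initial data. In particular, such a network cannot sustain oscillations. Theorem 2.7 treats instantaneous inhibition.

The difficulty comes from the reset. A larger current now can lower the firing rate later, so currents cannot be compared pointwise. We compare them in $L^2$ instead. Theorem 2.2 states that the relative fluctuations of the rate never exceed those of the current, with the optimal constant $1$. To prove it, we rank the neurons by the time of their last spike, and we give each neuron the age that its rank would have at equilibrium. This *virtual age* has the stationary law at all times, which reduces the theorem to a deterministic inequality between two consecutive spikes.

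Several ingredients are borrowed. Quantile variables are used for related models in [16, 1]. Deducing stability from input–output inequalities is the method of dissipative systems [21], and summing them with Perron weights is familiar from epidemic networks [12]. Uniqueness of the active equilibrium follows Krasnosel'skii's sublinearity argument [14]. The Laplace transform analysis of Section 3.4 follows [6, 4].

**Main notations.** We write $W_1$ for the Wasserstein distance, $x^\pm=\max(\pm x,0)$, $*$ for convolution on $\mathbb R_+$, and $\widehat g$ for the Laplace transform of $g$. Derivatives at $0$ are right derivatives. The constant $C$ may change from line to line, but never depends on time.

## 2 Main results

We begin with one neuron driven by a prescribed current.

**Assumption 2.1.** The functions $f,\ell:\mathbb R_+\to\mathbb R_+$ are Lipschitz. The rate $f$ is concave and not identically zero. The leak $\ell$ is convex and $\ell(0)=0$.

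Both functions are then non-decreasing, and $f>0$ on $(0,\infty)$. The standard leak $\ell(x)=\lambda x$, with $\lambda\ge0$, is included.

Let $a:\mathbb R_+\to\mathbb R$ be bounded and measurable. Let $\varphi^a_{t,s}$ be the flow of $\dot x=a_t-\ell(x)$, reflected at $0$. Thus a negative current cannot push the potential below its resting value. We adopt the same convention in (1.1); it plays no role for non-negative currents. The *neuron driven by $a$* is the process $X$ that follows this flow and jumps to $0$ at rate $f(X)$. We always assume $\mathbb EX_0^2<\infty$, and we set $r_t=\mathbb Ef(X_t)$.

For a constant current $\alpha>0$, define
$$x_\alpha(\tau)=\varphi^\alpha_{\tau,0}(0),\quad h_\alpha=f\circ x_\alpha,\quad H_\alpha(\tau)=e^{-\int_0^\tau h_\alpha},\quad K_\alpha=h_\alpha H_\alpha,\quad \frac1{\gamma(\alpha)}=\int_0^\infty H_\alpha .$$
The stationary age has density $\gamma(\alpha)H_\alpha$. Its image under $x_\alpha$ is the invariant law $\nu_\alpha$, whose firing rate is $\gamma(\alpha)$; see [6]. For $\alpha\le0$ we set $\nu_\alpha=\delta_0$ and $\gamma(\alpha)=f(0)$.

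**Theorem 2.2.** *Grant Assumption 2.1. Let $\alpha>0$, and put*
$$u_t=\frac{a_t}{\alpha}-1,\qquad v_t=\frac{r_t}{\gamma(\alpha)}-1 .$$
*If $a\ge0$, there is a constant $C$ such that for all $T>0$,*
$$\int_0^Tv_t^2\,dt\le\int_0^Tu_t^2\,dt+C.\tag{2.1}$$
*For a current of any sign, there is a constant $C$ such that for all $T>0$,*
$$\int_0^Tv_t^2\,dt\le2\int_0^Tu_tv_t\,dt+C.\tag{2.2}$$

The factor $1$ in (2.1) is optimal: take $f(0)=0$, $a\equiv0$ and $X_0=0$.

We now turn to networks.

**Assumption 2.3.** The space $E$ is compact metric, and $m$ has full support.

1. Each pair $(f_i,\ell_i)$ satisfies Assumption 2.1, and $i\mapsto(f_i,\ell_i)$ is locally constant. There are thus finitely many cell types.
2. The function $I$ is continuous.
3. The signed measures $J_{ij}$ on $\mathbb R_+$ depend continuously on $(i,j)$ for the bounded Lipschitz norm. For some $\beta>0$, $\sup_{i,j}\int e^{\beta s}|J_{ij}|(ds)<\infty$.

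When $E$ is finite, all the continuity conditions are automatic. The initial data consist of a measurable family $(\mathrm{Law}(X^i_0))_{i\in E}$ with bounded second moments, and a bounded measurable history $r_i(t)\ge0$, $t<0$. Solutions are required to have $r$ bounded on each $E\times[0,T]$.

**Proposition 2.4.** *Under Assumption 2.3, the system (1.1)–(1.2) has a unique solution. The quantities $a_i(t)$, $r_i(t)$, $|r_i'(t)|$ and $\mathbb E(X^i_t)^2$ are bounded uniformly in $i\in E$ and $t>0$.*

Let $\bar J_{ij}=J_{ij}(\mathbb R_+)$. We identify a kernel on $E^2$ with its integral operator against $m$. The equilibria are the families $(\nu^i_{\alpha_i})_{i\in E}$, where $\alpha\in C(E)$ solves
$$\alpha_i=I_i+\int_E\bar J_{ij}\,\gamma_j(\alpha_j)\,m(dj).\tag{2.3}$$

**Assumption 2.5.** We have $I\ge0$ and $J_{ij}\ge0$. The kernel $\bar J$ is irreducible: for some $n$, the kernel of $\bar J+\dots+\bar J^{\,n}$ is positive on $E^2$.

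We call the network *quiet* if $I\equiv0$ and $f_i(0)=0$ for all $i$. If the network is quiet and $\ell_i'(0)>0$ for all $i$, let
$$R=\text{the spectral radius of the kernel }\ \frac{f_i'(0)}{\ell_i'(0)}\,\bar J_{ij}.$$
In all other cases let $R=\infty$. Our main result is the following.

**Theorem 2.6.** *Grant Assumptions 2.3 and 2.5.*

1. *If $R\le1$, every solution satisfies $\sup_iW_1(\mathrm{Law}(X^i_t),\delta_0)\to0$.*
2. *If $R>1$, equation (2.3) has exactly one non-zero solution $\alpha$, and it is positive. There is $\mu>0$, depending only on the network, such that*
$$\sup_{i\in E}W_1\big(\mathrm{Law}(X^i_t),\nu^i_{\alpha_i}\big)\le Ce^{-\mu t},\qquad t\ge0,$$
*with $C$ depending on the initial data. If the network is not quiet, this holds for all initial data. If it is quiet, it holds whenever $m\{i:\mathrm{Law}(X^i_0)\ne\delta_0\}>0$.*

The next result allows weights and external currents of either sign.

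**Theorem 2.7.** *Grant Assumption 2.3, with $J_{ij}=\bar J_{ij}\delta_0$. Suppose that for some continuous $d:E\to(0,\infty)$ and all bounded measurable $y$,*
$$\iint d_i\,\bar J_{ij}\,y_iy_j\,m(di)\,m(dj)\le0.\tag{2.4}$$
*Then (2.3) has exactly one solution $\alpha$. For all initial data and every $i$, $W_1(\mathrm{Law}(X^i_t),\nu^i_{\alpha_i})\to0$.*

## 3 Proofs

### 3.1 Notations and proof of Proposition 2.4

Let $L>0$ be a Lipschitz constant for $f$ and $\ell$. The ratio $f(x)/x$ is non-increasing and $\ell(x)/x$ is non-decreasing. For $x>0$ and $y\ge0$,
$$|f(y)-f(x)|\le\frac{f(x)}x|y-x|,\qquad|\ell(y)-\ell(x)|\ge\frac{\ell(x)}x|y-x|.\tag{3.1}$$
The flow preserves order, and the distance between two of its trajectories is non-increasing.

Put $H^a(t,s)=\exp(-\int_s^tf(\varphi^a_{w,s}(0))dw)$. Decomposing according to the last spike [10] gives, for $0\le T_0\le t$,
$$\mathbb Eg(X_t)=\int_{t-T_0}^tg(\varphi^a_{t,s}(0))H^a(t,s)\,r_s\,ds+\mathbb E\big[g(X_t);\text{ no spike in }(t-T_0,t]\big].\tag{3.2}$$
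Given $X_{t-T_0}$, the last event has probability at most $H^a(t,t-T_0)$.

We use three classical theorems.

* **Wiener** [19, Ch. 9]. If $k\in L^1(\mathbb R)$ has a nowhere vanishing Fourier transform, then the only bounded continuous function whose convolution with $k$ vanishes is $0$.
* **Paley–Wiener** [11, Ch. 2, Th. 4.1]. If $Q\in L^1(\mathbb R_+)$ and $\widehat Q\ne1$ on $\{\Re z\ge0\}$, then the resolvent $\sum_{k\ge1}Q^{*k}$ is integrable.
* **Perron–Jentzsch** [20, Ch. V]. A continuous, non-negative, irreducible kernel has a positive spectral radius. It is an eigenvalue, with continuous positive left and right eigenfunctions.

*Proof of Proposition 2.4.* Drive two neurons by currents $a$ and $\tilde a$, with the same initial value and the same Poisson measure. When their potentials are $x>y$, the jumps change their distance at the mean rate
$$-f(y)(x-y)+(f(x)-f(y))(2y-x)=-(x-y)(f(x)-f(y))+yf(x)-xf(y)\le0 .$$
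(A similar computation appears in [3].) Hence $|r_t-\tilde r_t|\le L\int_0^t|a-\tilde a|$. Picard iteration on bounded measurable functions on $E\times[0,T]$ gives existence and uniqueness.

For a driven neuron, Itô's formula and Jensen's inequality give, almost everywhere,
$$r_t'\le L|a_t|-r_t(r_t-f(0)),\qquad(\mathbb EX_t^2)'\le C-\tfrac12f(1)\,\mathbb EX_t^2,\qquad|r'_t|\le C(1+\mathbb EX_t^2),\tag{3.3}$$
where $C$ depends only on $f$, $\ell$ and a bound on $|a|$. In the network, let $M_T=\sup_{i,\,t\le T}r_i(t)$. Then $|a_i|\le C(1+M_T)$ on $[0,T]$, so the first inequality gives $M_T\le C+C\sqrt{M_T}$. Thus $r$ and $a$ are bounded. The other two inequalities give the remaining bounds. ∎

### 3.2 Constant currents

For $\alpha>0$ we have $z\widehat H_\alpha(z)=1-\widehat K_\alpha(z)$. Since $K_\alpha$ is a probability density and $\widehat H_\alpha(0)>0$,
$$\widehat H_\alpha(z)\ne0\qquad\text{for }\Re z\ge0.\tag{3.4}$$

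**Lemma 3.1.** *The function $\gamma$ is continuous and non-decreasing, and $f(0)\le\gamma(\alpha)\le f(0)+\sqrt{L\alpha^+}$. For $\alpha>0$,*
$$\limsup_{\epsilon\downarrow0}\frac1\epsilon\Big(\frac{\gamma((1+\epsilon)\alpha)}{\gamma(\alpha)}-1\Big)<1.\tag{3.5}$$
*In particular, $\gamma(\alpha)/\alpha$ is strictly decreasing on $(0,\infty)$.*

*Proof.* The upper bound is (3.3) for the stationary neuron, and it gives continuity at $0$. Monotonicity and continuity on $(0,\infty)$ follow from those of $\alpha\mapsto x_\alpha(\tau)$.

Convexity of $\ell$ and comparison of solutions give $x_{(1+\epsilon)\alpha}\le(1+\epsilon)x_\alpha$. Concavity of $f$ then gives $h_{(1+\epsilon)\alpha}\le h_\alpha+\epsilon(h_\alpha-f(0))$. So the left side of (3.5) is at most
$$\gamma(\alpha)\int_0^\infty H_\alpha(\tau)\int_0^\tau(h_\alpha(s)-f(0))\,ds\,d\tau<\gamma(\alpha)\int_0^\infty\tau h_\alpha(\tau)H_\alpha(\tau)\,d\tau=1 .$$
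The inequality is strict because the inner integrand vanishes at $s=0$. ∎

**Lemma 3.2.** *Suppose that $t_k\to\infty$ and that $a(t_k+\cdot)$ converges locally uniformly on $\mathbb R$ to a constant $\alpha\in\mathbb R$. Then $W_1(\mathrm{Law}(X_{t_k}),\nu_\alpha)\to0$.*

*Proof.* Suppose $\alpha>0$. By (3.3), the functions $r(t_k+\cdot)$ are precompact for locally uniform convergence. Let $\tilde r$ be a limit point. Take $g=1$ in (3.2), let $k\to\infty$, and then let $T_0\to\infty$. This gives $\int_0^\infty H_\alpha(s)\tilde r(t-s)ds=1$ for all $t$. By (3.4) and Wiener's theorem, $\tilde r\equiv\gamma(\alpha)$. Now (3.2) with bounded Lipschitz $g$ gives weak convergence to $\nu_\alpha$. The bound on second moments upgrades it to convergence in $W_1$.

Suppose $\alpha\le0$. The mean $n_t=\mathbb EX_t$ is bounded, and
$$n_t'\le a_t^+-\mathbb E[X_tf(X_t)]\le a_t^+-\tfrac12n_t\,f(n_t/2).$$
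Hence $n_{t_k}\to0$. ∎

### 3.3 Proof of Theorem 2.2

We fix $\alpha>0$ and write $x,h,H,K,\gamma$ for $x_\alpha,h_\alpha,H_\alpha,K_\alpha,\gamma(\alpha)$.

#### The virtual age

Let $A$ have density $\gamma H$ and be independent of $(X_0,N)$. Let $\Sigma_t$ be the last spike time in $(0,t]$, with $\Sigma_t=-A$ if there is none. Its distribution function $G_t(s)=\mathbb P(\Sigma_t\le s)$ is continuous and positive, and $G_t(t)=1$. Define the virtual age $\tau_t\ge0$ by
$$\gamma\int_{\tau_t}^\infty H=G_t(\Sigma_t).\tag{3.6}$$

**Lemma 3.3.** *For every $t$, the variable $\tau_t$ has density $\gamma H$. The process $\tau$ starts from $A$ and vanishes at spike times. Between spikes it is $C^1$ and non-decreasing. Put*
$$\eta_t=\dot\tau_t-1,\qquad\Delta_t=f(X_t)-h(\tau_t),\qquad\Lambda_t=\eta_t\Delta_t-\tfrac12h(\tau_t)\eta_t^2 .$$
*Then $\sup_t\mathbb E|\Lambda_t|<\infty$, and*
$$\mathbb E\Delta_t=\gamma v_t,\qquad\mathbb E\Lambda_t=\tfrac12\gamma v_t^2.\tag{3.7}$$

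*Proof.* The variable $G_t(\Sigma_t)$ is uniform, which gives the law of $\tau_t$. In particular $\mathbb Eh(\tau_t)=\gamma$, which is the first identity in (3.7). The values at time $0$ and at spike times are read off (3.6).

For fixed $s$ and $t\ge s^+$ we have $\partial_tG_t(s)=-\mathbb E[f(X_t);\Sigma_t\le s]$, and this is continuous in $t$. The events $\{\Sigma_t\le s\}$ and $\{G_t(\Sigma_t)\le G_t(s)\}$ are nested and have the same probability. Differentiating (3.6) between spikes therefore gives
$$\dot\tau_t=y_t(\tau_t),\qquad y_t(\sigma):=\frac{\mathbb E[f(X_t);\tau_t\ge\sigma]}{\gamma H(\sigma)}\ge0 .$$

Now fix $t$. Put $\eta(\sigma)=y_t(\sigma)-1$ and $\kappa(\sigma)=\mathbb E[\Delta_t\mid\tau_t=\sigma]/h(\sigma)$. Then $\eta(0)=v_t$ and $H(\sigma)\eta(\sigma)=\int_\sigma^\infty K\kappa$. Consequently
$$(H\eta^2)'=K\eta^2-2K\eta\kappa.\tag{3.8}$$
The function $\eta$ is bounded on $[0,1]$, uniformly in $t$. Moreover,
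$$\gamma\int_1^\infty K\kappa^2\le\mathbb E\Big[\frac{\Delta_t^2}{h(\tau_t)};\tau_t\ge1\Big]\le\frac{\mathbb Ef(X_t)^2}{h(1)}+\gamma\le C .$$
By Cauchy–Schwarz, $H(\sigma)\eta(\sigma)^2\le\int_\sigma^\infty K\kappa^2$, which tends to $0$ as $\sigma\to\infty$. Integrating (3.8) on $[1,n]$ and using $2\eta\kappa\le\eta^2/2+2\kappa^2$ gives $\int_1^\infty K\eta^2\le6\int_1^\infty K\kappa^2$. These estimates bound $\mathbb E|\Lambda_t|$. They also allow us to integrate (3.8) on $(0,\infty)$, which yields
$$v_t^2=\int_0^\infty K(2\eta\kappa-\eta^2)=\frac2\gamma\,\mathbb E\Lambda_t.\qquad∎$$

It remains to bound $\int_0^T\Lambda_t\,dt$ along each path. Almost surely $\tau_t>0$ for almost every $t$, so we may divide by $h(\tau_t)$ and $x(\tau_t)$.

#### Proof of (2.2)

Let $B(y,y')=\int_{y'}^y(f(w)-f(y'))dw\ge0$ and $Y_t=x(\tau_t)$, so that $\Delta_t=f(X_t)-f(Y_t)$. Between spikes,
$$\dot Y=(\alpha-\ell(Y))(1+\eta)\ge0 .$$
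By concavity, the right derivative of $f$ satisfies $f'(Y)(X-Y)\ge\Delta$. Hence, almost everywhere,
$$\frac d{dt}B(X,Y)=\Delta\dot X-f'(Y)(X-Y)\dot Y\le\Delta(\dot X-\dot Y).$$
The reflection increases $\dot X$ only when $X=0$, where $\Delta\le0$, so it can be dropped from this bound. Writing $h=f(Y)$, (3.1) gives $\Delta(\ell(X)-\ell(Y))\ge\ell(Y)\Delta^2/h$. Therefore
$$\frac d{dt}B(X,Y)\le(a-\alpha)\Delta-\alpha\eta\Delta+\ell(Y)\Big(\eta\Delta-\frac{\Delta^2}h\Big)\le(a-\alpha)\Delta-\alpha\Lambda .$$
The last step uses $\eta\Delta-\Delta^2/h\le h\eta^2/4$ and $0\le\ell(Y)\le\alpha$.

At each spike, $B(X,Y)$ drops to $0$. We integrate in time, take expectations and use (3.7):
$$\frac\alpha{2\gamma}\int_0^T(r_t-\gamma)^2dt\le\int_0^T(a_t-\alpha)(r_t-\gamma)\,dt+\frac L2\,\mathbb E\big(X_0-x(A)\big)^2.\tag{3.9}$$
This is (2.2). ∎

#### A comparison of trajectories

From now on $a\ge0$. For $s\in\mathbb R$ and $t\ge s^+$, put
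$$\xi_t(s)=\varphi^a_{t,s^+}(s^-).$$
Thus a label $s\ge0$ is a reset time, and a label $s<0$ stands for the initial potential $-s$. The map $s\mapsto\xi_t(s)$ is non-increasing. We have $X_t=\xi_t(S_t)$, where $S_t$ is the last spike time, or $-X_0$ before the first spike.

For $t>w^+$, define
$$\zeta_t(w)=\frac{\xi_t(w)}{x(t-w)},\qquad\underline h_t(w)=h(t-w)\min(1,\zeta_t(w)),\qquad\overline h_t(w)=h(t-w)\max(1,\zeta_t(w)).$$
Since $f$ is non-decreasing and $f(y)/y$ is non-increasing,
$$\underline h_t(w)\le f(\xi_t(w))\le\overline h_t(w).\tag{3.10}$$
Also $\xi_t(w)\le(1+\|a\|_\infty)(t-w)$, and $x(\sigma)\ge x(1)\min(\sigma,1)$ because $x$ is concave. Hence
$$\zeta_t(w)\le C(1+t-w).\tag{3.11}$$

The gap between two potentials shrinks in time, but the gap between their spiking rates need not. The next lemma replaces the latter by a gap that does shrink, while keeping the bounds (3.10).

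**Lemma 3.4.** *For $s,w\in\mathbb R$, let $t_0=\max(s,w,0)$. There is a measurable, locally bounded function $D_t(s,w)$, continuous in $t\ge t_0$, such that:*

1. *$D_t(s,w)\ge0$ if $w\ge s$, and $D_t(s,w)\le0$ if $w<s$;*
2. *$|D_t(s,w)|$ is non-increasing in $t$;*
3. *$\underline h_t(w)\le f(\xi_t(s))-D_t(s,w)\le\overline h_t(w)$ for $t>t_0$.*

*Proof.* Fix $t_0<t_1\le t_2$. For $k=1,2$, write $P_k=\xi_{t_k}(s)$, $Q_k=\xi_{t_k}(w)$, $x_k=x(t_k-w)$ and $h_k=f(x_k)$. Define $\zeta_k,\underline h_k,\overline h_k$ in the same way. Note that $x_1\le x_2$ and $h_1\le h_2$.

*Case $w\ge s$.* Here $P_k\ge Q_k$. We claim that
$$f(P_2)-\overline h_2\le f(P_1)-\underline h_1.\tag{3.12}$$
If $P_2\le P_1$, this follows from $\underline h_1\le h_1\le h_2\le\overline h_2$. If $P_2>P_1$, then $Q_2-Q_1\ge P_2-P_1>0$, because the gap shrinks. As $Q_1\le P_1$, concavity gives $f(P_2)-f(P_1)\le f(Q_2)-f(Q_1)$. We conclude by (3.10).

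Set
$$D_t(s,w)=\inf_{t_0<t'\le t}\big(f(\xi_{t'}(s))-\underline h_{t'}(w)\big).$$
This is non-increasing in $t$, and non-negative by (3.10). The lower bound in point 3 holds by definition. The upper bound follows from (3.12).

*Case $w<s$.* Here $P_k\le Q_k$. We claim that
$$\underline h_2-f(P_2)\le\overline h_1-f(P_1).\tag{3.13}$$
If $P_2\ge P_1$, concavity and $0\le Q_2-P_2\le Q_1-P_1$ give $f(Q_2)-f(P_2)\le f(Q_1)-f(P_1)$. We conclude by (3.10).

If $P_2<P_1$, both trajectories are positive on $[t_1,t_2]$. Along them,
$$\frac d{dt}\log\frac PQ=a_t\Big(\frac1P-\frac1Q\Big)+\frac{\ell(Q)}Q-\frac{\ell(P)}P\ge0 .$$
Since $x_2/x_1\ge h_2/h_1$, it follows that
$$\frac{P_2}{P_1}\ge\frac{Q_2}{Q_1}=\frac{x_2\zeta_2}{x_1\zeta_1}\ge\frac{h_2\zeta_2}{h_1\zeta_1}\ge\frac{\underline h_2}{\overline h_1}.$$
Moreover $f(P_2)\ge(P_2/P_1)f(P_1)$ and $f(P_1)\le\overline h_1$. Therefore
$$f(P_1)-f(P_2)\le\Big(1-\frac{P_2}{P_1}\Big)\overline h_1\le\overline h_1-\underline h_2,$$
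which is (3.13). We set
$$D_t(s,w)=-\inf_{t_0<t'\le t}\big(\overline h_{t'}(w)-f(\xi_{t'}(s))\big),$$
and the three properties follow as before.

By (3.11), these functions satisfy
$$|D_t(s,w)|\le f(\xi_t(s))\ \text{ if }w\ge s,\qquad|D_t(s,w)|\le C(1+t-w)^2\ \text{ if }w<s.\tag{3.14}$$
They are continuous for $t>t_0$, and we extend them to $t=t_0$ by their monotone limit. The infima can be taken over rational times, which gives measurability. ∎

#### Proof of (2.1)

*Step 1: the pathwise bound.* Let $w_t=t-\tau_t$, so that $w_t\le t$ and $\dot w_t=-\eta_t$. Cut $[0,T]$ at the spike times. Let $[T_1,T_2)$ be one of the pieces, on which $S_t$ equals a constant $s$. Put
$$\Psi(t,w)=\int_s^wD_t(s,w')\,dw'.$$
By Lemma 3.4, $\Psi$ is non-negative and non-increasing in $t$. For $T_1\le t'<t''<T_2$, this gives
$$\Psi(t'',w_{t''})-\Psi(t',w_{t'})\le\Psi(t'',w_{t''})-\Psi(t'',w_{t'})=-\int_{t'}^{t''}D_{t''}(s,w_t)\,\eta_t\,dt .$$
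Sum over a subdivision and let its mesh tend to $0$. Dominated convergence and $\Psi\ge0$ yield
$$\int_{T_1}^{T_2}D_t(s,w_t)\,\eta_t\,dt\le\Psi(T_1,w_{T_1}).$$
If $T_1$ is a spike time, then $w_{T_1}=s$ and the right side vanishes. If $T_1=0$, then $s=-X_0$ and $w_0=-A$. In that case (3.14) bounds the right side by $X_0f(X_0)+C(1+A)^3$, which is integrable.

Write $D=D_t(S_t,w_t)$ and $h=h(\tau_t)$. Point 3 of Lemma 3.4 gives $|\Delta_t-D|\le h\,|\zeta_t(w_t)-1|$. Hence
$$\Lambda_t=\eta_tD+\eta_t(\Delta_t-D)-\tfrac12h\eta_t^2\le\eta_tD+\tfrac12h\,(\zeta_t(w_t)-1)^2 .$$
We integrate in time and take expectations. Since $\tau_t$ has density $\gamma H$, (3.7) gives
$$\int_0^Tv_t^2\,dt\le\int_0^\infty K(\tau)\int_0^T\big(\zeta_t(t-\tau)-1\big)^2dt\,d\tau+C.\tag{3.15}$$

*Step 2: averaging the current.* Let $\lambda(\sigma)=\ell(x(\sigma))/x(\sigma)\in[0,L]$, so that $x'=\alpha-\lambda x$. By variation of constants,
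$$k_\tau(\sigma)=\frac\alpha{x(\tau)}\exp\Big(-\int_{\tau-\sigma}^\tau\lambda\Big),\qquad0\le\sigma\le\tau,$$
is a probability density. For $w\ge0$, (3.1) shows that $e(\sigma)=|\xi_{w+\sigma}(w)-x(\sigma)|$ satisfies $e'\le\alpha|u_{w+\sigma}|-\lambda e$, with $e(0)=0$. Thus
$$|\zeta_t(t-\tau)-1|\le\int_0^\tau k_\tau(\sigma)\,|u_{t-\sigma}|\,d\sigma\qquad\text{for }t\ge\tau .$$

We square this bound and keep the defect in Jensen's inequality, which is a variance. Define
$$\mathcal V_t(u)=\min_{c\in\mathbb R}\int_{t-1}^t(|u_s|-c)^2ds .$$
For $\tau\in[1,2]$ we have $k_\tau\ge e^{-L}/2$ on $[0,1]$. Therefore, for $t\ge\tau$,
$$\big(\zeta_t(t-\tau)-1\big)^2\le\int_0^\tau k_\tau(\sigma)\,u_{t-\sigma}^2\,d\sigma-\tfrac12e^{-L}\,\mathbf 1_{[1,2]}(\tau)\,\mathcal V_t(u).$$
By (3.11), the region $t<\tau$ contributes at most $C\int K(\tau)(1+\tau)^3d\tau<\infty$ to (3.15). We obtain, for $T\ge2$,
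$$\int_0^Tv_t^2\,dt+c\int_2^T\mathcal V_t(u)\,dt\le\int_0^Tu_t^2\,dt+C,\qquad c=\tfrac12e^{-L}\big(H(1)-H(2)\big)>0.\tag{3.16}$$
This proves (2.1). ∎

The constants in (3.16) can be chosen uniformly when $\alpha$ stays in a compact subset of $(0,\infty)$ and $\|a\|_\infty$ and $\mathbb EX_0^2$ stay bounded.

### 3.4 Small fluctuations

Near a constant current, (3.16) improves to a strict contraction. Write $\|g\|_{\mu,T}^2=\int_0^Te^{2\mu t}g_t^2\,dt$.

**Lemma 3.5.** *Let $\alpha_0>0$. There are $\epsilon_0>0$, $p>\mu_0>0$ and $\theta<1$ with the following property. Suppose that $\alpha$ and all the values of $a$ lie within $\epsilon_0$ of $\alpha_0$. Then for $\mu\in[0,\mu_0]$ and $t,T>0$,*
$$\|v\|_{\mu,T}\le\theta\|u\|_{\mu,T}+C,\tag{3.17}$$
$$W_1(\mathrm{Law}(X_t),\nu_\alpha)\le C\int_0^te^{-p(t-s)}(|u_s|+|v_s|)\,ds+Ce^{-pt}.\tag{3.18}$$
*Here $C$ depends only on $f$, $\ell$, $\alpha_0$ and a bound on $\mathbb EX_0^2$.*

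*Proof. Step 1: linearization.* Suppose that $\alpha$ and $a$ lie within $\epsilon\le\alpha_0/2$ of $\alpha_0$, and write $\gamma=\gamma(\alpha)$. For some $p>0$,
$$H^a(t,s)\le H_{\alpha_0/2}(t-s)\le Ce^{-3p(t-s)}.$$
Put $Q^a(t,s)=(f(\varphi^a_{t,s}(0))-\gamma)H^a(t,s)$ and $Q_\alpha=K_\alpha-\gamma(\alpha)H_\alpha$. The function $Q_\alpha$ has integral zero. So (3.2), with $g=f-\gamma$ and $T_0=t$, reads
$$v_t=(Q_\alpha*v)_t+\int_0^t\big(Q^a(t,t-\tau)-Q_\alpha(\tau)\big)(1+v_{t-\tau})\,d\tau+O(e^{-pt}).$$

Fix $t$ and $\tau$, and let $s=t-\tau$. Let $\tilde f(\sigma)$ and $\tilde\ell(\sigma)$ be the difference quotients of $f$ and $\ell$ between $\varphi^a_{s+\sigma,s}(0)$ and $x_\alpha(\sigma)$. When these two points coincide, use right derivatives. The difference of the two trajectories solves a linear equation with damping $\tilde\ell$ and source $\alpha u$. Solving it gives
$$Q^a(t,t-\tau)-Q_\alpha(\tau)=\int_0^\tau q^a_t(\tau,\sigma)\,u_{t-\sigma}\,d\sigma,$$
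$$q^a_t(\tau,\sigma)=\alpha H^a(t,s)\tilde f(\tau)\,e^{-\int_{\tau-\sigma}^\tau\tilde\ell}-\alpha\big(h_\alpha(\tau)-\gamma\big)\tilde H\int_{\tau-\sigma}^\tau\tilde f(\tau')\,e^{-\int_{\tau-\sigma}^{\tau'}\tilde\ell}\,d\tau',$$
where $\tilde H$ lies between $H^a(t,s)$ and $H_\alpha(\tau)$. In particular $|q^a_t|\le Ce^{-2p\tau}$. The same computation, with a $1$-Lipschitz function vanishing at $0$ in place of $f-\gamma$, proves (3.18).

Since $x_{\alpha_0}$ is strictly increasing, $f$ and $\ell$ are differentiable at $x_{\alpha_0}(\sigma)$ for all but countably many $\sigma$. At such ages the difference quotients converge to the derivatives as $\epsilon\to0$, uniformly in $(t,a,\alpha)$. Hence, for almost every $(\tau,\sigma)$, $q^a_t(\tau,\sigma)$ converges to a limit $q(\tau,\sigma)$ with the same uniformity. Set $Q=Q_{\alpha_0}$ and $\Xi(\sigma)=\int_\sigma^\infty q(\tau,\sigma)d\tau$. Dominated convergence gives
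$$v=Q*v+\Xi*u+e,\qquad|e_t|\le\big(\rho_\epsilon*(|u|+|v|)\big)_t+Ce^{-pt},\tag{3.19}$$
where $\rho_\epsilon\ge0$ does not depend on $(a,\alpha)$, and $\int_0^\infty e^{ps}\rho_\epsilon(s)ds\to0$ as $\epsilon\to0$.

*Step 2: the transfer function.* We have $1-\widehat Q(z)=(z+\gamma(\alpha_0))\widehat H_{\alpha_0}(z)$. By (3.4) and the Riemann–Lebesgue lemma, this is bounded away from $0$ on $\{\Re z\ge-\mu_0\}$ for some $\mu_0\in(0,p)$. On this half-plane, $\Theta=\widehat\Xi/(1-\widehat Q)$ is continuous and tends to $0$ at infinity. We claim that $|\Theta(\mathrm i\omega)|<1$ for all real $\omega$.

Take $\alpha=\alpha_0$ and $u_t=\delta\cos\omega t$, with $\delta>0$ small. The resolvent of $Q$ is integrable and $v$ is bounded. So (3.19) gives first $\limsup_{t\to\infty}|v_t|=O(\delta)$, and then
$$\limsup_{t\to\infty}\big|v_t-\delta\,\Re\big(\Theta(\mathrm i\omega)e^{\mathrm i\omega t}\big)\big|=o(\delta).$$

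For $\omega\ne0$, divide (3.16) by $T\delta^2$, let $T\to\infty$, and then let $\delta\to0$. We find $\frac12|\Theta(\mathrm i\omega)|^2+c\,\overline{\mathcal V}\le\frac12$, where $\overline{\mathcal V}>0$ is the time average of $\mathcal V_t(\cos\omega\,\cdot)$.

For $\omega=0$, Lemma 3.2 gives $v_t\to\gamma((1+\delta)\alpha_0)/\gamma(\alpha_0)-1$. Hence $0\le\Theta(0)<1$ by Lemma 3.1. The claim is proved.

*Step 3: conclusion.* After decreasing $\mu_0$, we have $|\Theta|\le\theta_1<1$ on the strip $-\mu_0\le\Re z\le0$. Solve (3.19) with the resolvent of $Q$. By Paley–Wiener, this resolvent is integrable against $e^{\mu_0t}$. The values of $v$ on $[0,T]$ depend only on those of $u$ and $e$ on $[0,T]$, so Plancherel's theorem gives
$$\|v\|_{\mu,T}\le\theta_1\|u\|_{\mu,T}+C\|e\|_{\mu,T}\le\theta_1\|u\|_{\mu,T}+o(1)\big(\|u\|_{\mu,T}+\|v\|_{\mu,T}\big)+C,$$
where $o(1)$ refers to $\epsilon\to0$. Taking $\epsilon$ small proves (3.17). ∎

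### 3.5 Proof of Theorem 2.6

#### The case $R\le1$

Write $\kappa_i=f_i'(0)$, $\lambda_i=\ell_i'(0)$ and $n_i(t)=\mathbb EX^i_t$. Since $y\ge f_i(y)/\kappa_i$ and $\ell_i(y)\ge\lambda_iy$,
$$n_i'=a_i-\mathbb E\ell_i(X^i)-\mathbb E[X^if_i(X^i)]\le a_i-\frac{\lambda_i}{\kappa_i}r_i-\frac{r_i^2}{\kappa_i}.$$
Let $\pi$ be the positive left eigenfunction of the kernel defining $R$. Multiply by $\pi_i\kappa_i/\lambda_i$ and integrate over $E\times[0,T]$. By (1.2), the term containing $a_i$ is at most $R\int_0^T\!\int\pi_ir_i\,dm\,dt+C$. As $R\le1$, it is absorbed by the next term, and we obtain $\int_0^\infty\!\int r_i^2\,dm\,dt<\infty$.

The functions $r_i$ are Lipschitz, so $r_i(t)\to0$ for almost every $i$. By dominated convergence in (1.2), $a_i(t)\to0$ uniformly in $i$. Finally, $n_i'\le a_i-\lambda_in_i$ gives $\sup_in_i(t)\to0$, which is point 1.

From now on $R>1$.

#### Instability of the silent state

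In this paragraph the network is quiet. For $T_0>1$, put
$$g_i(s)=(1-1/T_0)\,f_i'(0)\,e^{-\ell_i'(0)s}\,\mathbf 1_{[0,T_0]}(s),\qquad\bar g_i=\int_0^\infty g_i .$$
For $T_0$ large, the kernel $\bar g_i\bar J_{ij}$ has spectral radius $\varrho>1$. Indeed, if all $\ell_i'(0)$ are positive, then $\bar g_i\to f_i'(0)/\ell_i'(0)$ uniformly, so $\varrho\to R$. Otherwise $\bar g$ stays bounded below and $\int\bar g\,dm\to\infty$. By irreducibility, the sum of the first $n$ iterated kernels is then at least $c\,\bar g_i$, with $c>0$ independent of $T_0\ge2$. Testing on the positive eigenfunction gives $\varrho+\dots+\varrho^n\ge c\int\bar g\,dm$, so $\varrho\to\infty$.

Fix such a $T_0$. There is $\delta>0$ such that any neuron of type $i$ driven by a non-negative current satisfies
$$a\le\delta\ \text{ and }\ r\le\delta\ \text{ on }[t-T_0,t]\quad\Longrightarrow\quad r_t\ge\int_0^{T_0}g_i(s)\,a_{t-s}\,ds.\tag{3.20}$$
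To see this, note that with probability at least $1-T_0\delta$ there is no spike in this window. In that case $X_t\ge\varphi^a_{t,t-T_0}(0)$. The latter trajectory stays in $[0,T_0\delta]$, where $f_i(y)/y$ and $\ell_i(y)/y$ are close to $f_i'(0)$ and $\ell_i'(0)$.

**Lemma 3.6.** *If the network is quiet and $m\{i:\mathrm{Law}(X^i_0)\ne\delta_0\}>0$, then $\sup_ia_i(t)$ does not tend to $0$.*

*Proof.* Suppose that it does. Then $\sup_ir_i(t)\to0$ by (3.3). Let $M_{ij}=g_i*J_{ij}$, whose integral is $\bar g_i\bar J_{ij}$. By (3.20), for all $t$ beyond some $t_0$,
$$r_i(t)\ge\int_E\int_0^\infty M_{ij}(s)\,r_j(t-s)\,ds\,m(dj).$$
Let $\pi$ be the positive left eigenfunction of $\bar g_i\bar J_{ij}$, and let $\bar r=\int\pi_ir_i\,dm$. Integrating over $E\times[t_0,T]$ and using the exponential tails of $M_{ij}$, we get
$$\int_{t_0}^T\bar r\ge\varrho\int_{t_0}^T\bar r-C\int_{t_0}^Te^{-\beta(T-s)}\sup_jr_j(s)\,ds .$$
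The last integral tends to $0$ as $T\to\infty$. Since $\varrho>1$, this forces $\bar r\equiv0$ on $[t_0,\infty)$.

However, a neuron with $X^i_0>0$ has a positive probability of not spiking before time $t$, and its potential then remains positive. So $\bar r(t)>0$ for all $t$, a contradiction. ∎

#### The active equilibrium

Let $F(\alpha)$ be the right side of (2.3). The map $F$ preserves order, and Lemma 3.1 gives $F(M)\le M$ for all large constants $M$.

There is a non-zero function $\underline\alpha\ge0$ with $F(\underline\alpha)\ge\underline\alpha$. If the network is not quiet, take $\underline\alpha=F(0)$; in this case $0$ is not a fixed point. If it is quiet, (3.20) for the stationary neuron gives $\gamma_i(y)\ge\bar g_iy$ for small $y>0$. We then take for $\underline\alpha$ a small multiple of the positive right eigenfunction of $\bar J_{ij}\bar g_j$, whose eigenvalue is $\varrho$. In both cases the iterates of $\underline\alpha$ increase to a non-zero fixed point, which is continuous by (2.3).

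Any fixed point satisfies $\alpha\ge c\bar J\alpha$ for some $c>0$, because $\gamma_j(y)/y$ is decreasing. By irreducibility, a non-zero fixed point is positive. Suppose that $\alpha$ and $\alpha'$ are positive fixed points with $\kappa=\max_i\alpha_i'/\alpha_i>1$. Lemma 3.1 gives $\gamma_j(\alpha'_j)\le\gamma_j(\kappa\alpha_j)<\kappa\gamma_j(\alpha_j)$ for all $j$. Hence $\alpha'_i<\kappa\alpha_i$ for all $i$, a contradiction. This proves uniqueness.

#### Convergence

Let $\alpha$ be the positive equilibrium. Put $u_i=a_i/\alpha_i-1$ and $v_i=r_i/\gamma_i(\alpha_i)-1$. Subtracting (2.3) from (1.2) gives
$$u_i(t)=\int_E\int_{\mathbb R_+}v_j(t-s)\,P_{ij}(ds)\,m(dj),\qquad P_{ij}=\frac{\gamma_j(\alpha_j)}{\alpha_i}J_{ij}.\tag{3.21}$$
The measure $P_{ij}(ds)m(dj)$ has total mass $1-I_i/\alpha_i\le1$, however large the weights are. So the irreducible kernel $P_{ij}(\mathbb R_+)$ has spectral radius at most $1$. Its positive left eigenfunction $\pi$ therefore satisfies $\int\pi_iP_{ij}(\mathbb R_+)m(di)\le\pi_j$.

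For $0\le\mu\le\beta/4$ we have $\int(e^{2\mu s}-1)P_{ij}(ds)\le C\mu$. Jensen's inequality in (3.21) then gives
$$\int_E\pi_i\|u_i\|_{\mu,T}^2\,dm\le(1+C_0\mu)\int_E\pi_i\|v_i\|_{\mu,T}^2\,dm+C.\tag{3.22}$$
Here $C_0$ depends only on the network, and $C$ accounts for the history.

Integrate (3.16) against $\pi\,dm$ and use (3.22) with $\mu=0$. The squared norms cancel, leaving
$$\int_2^\infty\!\int_E\pi_i\,\mathcal V_t(u_i)\,dm\,dt<\infty.\tag{3.23}$$

Replacing $r_j(t-s)$ by $r_j((t-s)^+)$ in (1.2) changes $a$ by $O(e^{-\beta t})$. By Proposition 2.4 and Assumption 2.3, the modified function is bounded and uniformly continuous on $E\times\mathbb R_+$. Hence every sequence $t_k\to\infty$ has a subsequence along which $a(t_k+\cdot)$ converges, locally uniformly on $E\times\mathbb R$, to a continuous function $\tilde a$. Also, the set of uniform limit points of $a(t)$ as $t\to\infty$ is connected.

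By (3.23), $|\tilde a_i/\alpha_i-1|$ is constant on every time interval of length one, for every $i$. By continuity, $\tilde a_i$ is constant in time. Lemma 3.2 now gives $r_j(t_k+t)\to\gamma_j(\tilde a_j)$ for all $j$ and $t$. Passing to the limit in (1.2), we find that $\tilde a$ solves (2.3).

Thus the only possible limit points are $\alpha$ and, in a quiet network, $0$. By connectedness, $a(t)$ converges to one of them. Lemma 3.6 excludes $0$. Therefore $a_i(t)\to\alpha_i$ uniformly in $i$.

#### The exponential rate

There are finitely many cell types, and the range of $\alpha$ is compact. Cover this range by finitely many intervals $(\alpha_0-\epsilon_0/2,\alpha_0+\epsilon_0/2)$ given by Lemma 3.5. After a shift of time, that lemma applies to every $i$, with common constants $\theta,\mu_0,p$ that depend only on the network.

Fix $\theta'\in(\theta,1)$ and $0<\mu\le\min(\mu_0,\beta/4)$ such that $\theta'^2(1+C_0\mu)<1$. By (3.17),
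$$\|v_i\|_{\mu,T}^2\le\theta'^2\|u_i\|_{\mu,T}^2+C .$$
Together with (3.22), this bounds $\int\|v_i\|^2_{\mu,T}\,dm$ uniformly in $T$. Jensen's inequality in (3.21) then bounds $\|u_i\|_{\mu,T}$ uniformly in $i$ and $T$, and (3.17) does the same for $\|v_i\|_{\mu,T}$. Since $\mu<p$, the Cauchy–Schwarz inequality in (3.18) gives the bound $Ce^{-\mu t}$. ∎

### 3.6 Proof of Theorem 2.7

The map $F$ is continuous and compact on $C(E)$. By Lemma 3.1 it maps a large ball into itself. Schauder's theorem gives a solution $\alpha$ of (2.3). Write $\gamma_i$ for $\gamma_i(\alpha_i)$.

Where $\alpha_i>0$, we use (3.9). Its last term is bounded uniformly in $i$, because (3.3) bounds the second moment of $\nu^i_{\alpha_i}$.

Where $\alpha_i\le0$, put $\Delta=f_i(X^i)-f_i(0)\ge0$. Between spikes,
$$\frac d{dt}B(X^i,0)\le a_i\Delta\le(a_i-\alpha_i)\Delta .$$
The spikes decrease $B(X^i,0)$ at the mean rate $f_i(X^i)B(X^i,0)\ge\Delta^3/(2L)$. By Jensen's inequality,
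$$\frac1{2L}\int_0^T|r_i-\gamma_i|^3dt\le\int_0^T(a_i-\alpha_i)(r_i-\gamma_i)\,dt+C .$$

Integrate these inequalities against $d_i\,m(di)$. Since $a-\alpha=\bar J(r-\gamma)$, condition (2.4) bounds the resulting right side uniformly in $T$. Thus, for almost every $i$, the Lipschitz function $r_i-\gamma_i$ belongs to $L^2(\mathbb R_+)$ or $L^3(\mathbb R_+)$, and so it tends to $0$. Dominated convergence gives $a_i(t)\to\alpha_i$ for every $i$. Lemma 3.2 then gives the convergence of the laws. Applying this to any other equilibrium proves uniqueness. ∎

## 4 Illustrative examples

### 4.1 One population

Take $\ell(x)=\lambda x$, $I=0$ and $f(x)=\min(kx,f_*)$, with $k,\lambda>0$ and $f_*\in(0,\infty]$. Let the total weight be $J>0$, with any delay distribution that has an exponential moment. Then $R=kJ/\lambda$.

If $kJ\le\lambda$, every solution converges to $\delta_0$. If $kJ>\lambda$, every solution whose initial law differs from $\delta_0$ converges exponentially to the unique active equilibrium. For finite $f_*$ and no delay, this convergence was proved in [15] under a condition stronger than $kJ>2\lambda+f_*$. The case $f_*=\infty$ is the linear model of [18].

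### 4.2 A neural field with conduction delays

Let $E$ be the circle with its uniform measure. Take one cell type, a constant $I\ge0$, and
$$J_{ij}=w(i-j)\,\delta_{\mathrm{dist}(i,j)/c},$$
where $w\ge0$ is continuous, $w(0)>0$, and $c>0$ is the conduction speed. In the quiet case, $R=f'(0)\int w\,dm/\ell'(0)$. The active equilibrium is unique, hence invariant under rotations. So no bump, wave or oscillation can persist, whatever $w$ and $c$.

### 4.3 Inhibitory couplings

Condition (2.4) is unchanged when all the weights are multiplied by the same positive constant. It holds in each of the following cases.

* All-to-all inhibition: $\bar J_{ij}=-p_iq_j$ with $p,q$ continuous and positive. Take $d=q/p$.
* Lateral inhibition on the circle: $\bar J_{ij}=-w(i-j)$, where $w$ has non-negative Fourier coefficients. Take $d=1$.
* An excitatory–inhibitory loop: $E=\{1,2\}$, $\bar J_{11}=0$, $\bar J_{12}<0<\bar J_{21}$ and $\bar J_{22}\le0$. Take $d=(\bar J_{21},-\bar J_{12})$.

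In particular, under Assumption 2.1, one population without delay and with $I\ge0$ converges to an equilibrium for every real value of the interaction parameter.

Our results do not cover non-concave rates such as $f(x)=x^2$. For that rate the conclusion of Theorem 2.6 is false, since two active equilibria can coexist [4].
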